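# Segmenting against Screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells several goods to consumers with additive private values and can offer a different menu in each market segment. With one good, some segmentation is efficient and gives consumers the entire gain. With several goods and ranked types, this is known to be impossible whenever the seller screens. We show that it is possible in the standard multidimensional model. For any number of independent goods whose densities have ***concave elasticity***, such as uniform or exponential goods, there is a segmentation in which everyone buys the grand bundle, profit stays at its unsegmented level, and no consumer loses.

## 1 Introduction

A firm with many products usually screens its customers with a menu of bundles. If it also holds data about them, it can show different menus to different groups. For a single product, the possible effects of such data are well understood. Bergemann, Brooks and Morris (2015) show that some segmentation leads the seller to serve everyone at no gain in profit, so that consumers collect all of the deadweight loss. Can data do as much for consumers when there are many goods and each consumer has a separate private value for each?

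Existing results suggest that it cannot. Haghpanah and Siegel (2022) call this benchmark ***first-best consumer surplus*** and show that it is out of reach whenever the seller screens the unsegmented market. Their consumers, however, are ranked on a single scale. The question has remained open for multidimensional types, where even the unsegmented optimal menu is rarely known.

Our main result (Theorem 1) gives a positive answer for any number of independent goods, under a shape condition on each marginal density. The goods need not be identically distributed. The result covers markets in which the seller uses mixed bundling or a continuum of lotteries. The segmentation that we find also leaves every consumer at least as well off as before.

Our analysis of types on a line builds on the approach of Pernoud and Yang (2025) to buyer learning. When the type distribution is endogenous, it can be one-dimensional even though values are not. The seller's problem can then be solved, and the solution depends on the direction in which types vary. Two types suffice to show why direction also matters for segmentation.

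**Illustrative Example.** There are two goods. One third of consumers have values $(1,2)$ and the rest have values $(3,1)$. The lottery $(\frac12,1)$, which delivers good 1 with probability one half and good 2 for sure, is worth $2.5$ to both types. Pernoud and Yang call this a ***zero-dispersion bundle***. The seller optimally offers it at $2.5$ and the grand bundle at $4$, earning $3.5$.

Now put all low types in one segment, with enough high types to make up a third of it. There the seller is willing to sell the grand bundle to everyone at $3$. The remaining consumers pay $4$. Trade is efficient and profit is still $3.5$, so first-best consumer surplus is attained although the seller screens.

Suppose instead that half of consumers have values $(1,2)$ and half have values $(3,3)$. Optimal profit is again $3.5$, but the zero-dispersion bundle is now $(-\frac12,1)$, which requires a short sale. If the seller could offer it, she would earn $3.75$. In an efficient segment she can move a little way toward this menu without violating feasibility. She therefore trades efficiently only if she earns at least $3.75$ overall, and the benchmark fails. ∎

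In the second market, the low type can be pooled in only one direction. In a full-dimensional market, the direction can be chosen. We pool consumers along curves on which the values of all rationed goods grow in the same proportion, at a speed that makes the seller indifferent about rationing them. The difficulty is to show that such curves use up the market exactly, without knowing which goods are rationed to whom.

We also bound the profit needed for efficiency under arbitrary correlation (Proposition 1) and characterize when the benchmark is attained if types lie on a line (Proposition 2). For two uniform goods, we recover the whole surplus triangle of Bergemann, Brooks and Morris (Proposition 3).

### 1.1 Related Literature

The closest paper is Haghpanah and Siegel (2022), whose impossibility result assumes finitely many ranked types. Haghpanah and Siegel (2023) show that generic inefficient markets with finitely many types admit some Pareto-improving segmentation. Ours removes all of the inefficiency. Bergemann, Heumann and Wang (2024) find the consumer-optimal segmentation for one-dimensional types and a continuum of qualities, where it is generally inefficient.

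Pernoud and Yang (2025) also study endogenous one-dimensional demand. From them we take the distinction between vertical and horizontal demand, and the zero-dispersion bundle. They obtain that bundle from a program of Frick, Iijima and Ishii (2026). They combine it with a saddle point between mechanisms and worst-off types, following Loertscher and Muir (2024). In our saddle point, the minimizer chooses a distribution of worst-off types and a curve of consumers above each.

Our segments generalize the extremal markets of Bergemann, Brooks and Morris (2015). Related distributions serve as worst cases in Carroll (2017), Deb and Roesler (2024), Brooks and Du (2024), and Che and Zhong (2025). Armstrong (1996), Haghpanah and Hartline (2021), and Cai, Devanur and Weinberg (2016) bound revenue using paths or flows of types. Here the paths themselves are the segments.

Finally, our proof passes through a relaxation of the seller's problem. It is close to those of Daskalakis, Deckelbaum and Tzamos (2013) and Giannakopoulos and Koutsoupias (2018). Basford and Condorelli (2026) prove that the former is exact for any number of i.i.d. uniform goods. We need exactness for a looser relaxation and for heterogeneous goods, so we prove it directly.

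**Overview.** Section 2 sets up the model and Section 3 states the results. Section 4 explains the proof of Theorem 1, Section 5 examines its scope, and Section 6 concludes. Appendix A contains every proof not given in the text.

## 2 Model

A seller (she) has $K$ goods, which she produces at no cost. A consumer (he) has ***values*** $v\in\mathbb R_+^K$. If he receives each good $i$ with probability $x_i$ and pays $p$, his utility is $v\cdot x-p$. We write $|v|=\sum_i v_i$ for his value of the grand bundle. A ***market*** is a distribution of values. The aggregate market $F$ has finite efficient surplus $W=\mathbb E|v|$.

**Mechanisms.** A ***mechanism*** is a Borel map $(x,p):\mathbb R_+^K\to[0,1]^K\times\mathbb R$ whose ***rent*** $u(v)=v\cdot x(v)-p(v)$ satisfies
$$u(v)\ge0,\qquad u(v')\ge u(v)+x(v)\cdot(v'-v)\qquad\text{for all }v,v'.$$
A mechanism on a subset of types extends to all types, by letting the others choose from the closure of its menu or walk away (see Hart and Reny, 2015). Raising all prices by $u(0)$ gives a mechanism with nonnegative payments. Let $\operatorname{Rev}(G)$ be the supremum of the expected payment in market $G$.

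**Segmentations.** A ***segmentation*** is a probability distribution over markets, called segments, whose average is $F$. An ***outcome*** is a segmentation together with a measurable choice, possibly random, of an optimal mechanism for each segment. It is ***efficient*** if total surplus is $W$.

The seller can ignore the segmentation. Hence consumer surplus and profit always lie in the ***surplus triangle***
$$\{(CS,\Pi):\ CS\ge0,\ \ \Pi\ge\operatorname{Rev}(F),\ \ CS+\Pi\le W\}.$$
First-best consumer surplus is the vertex with $CS=W-\operatorname{Rev}(F)$. We use the theorem of Bergemann, Brooks and Morris (2015) in the following form: if $K=1$ and $F$ has compact support, every point of the triangle arises in some outcome.

## 3 Main Result

**Concave Elasticity.** Let $f$ be a density on $(0,b)$, where $b\le\infty$, that is positive and continuously differentiable there. We say that $f$ has ***concave elasticity*** if
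$$\eta(s)=\frac{sf'(s)}{f(s)}\ \text{ is concave and nonincreasing, and }\ \eta(0+)\ge0 .$$
This holds for uniform densities on $[0,b]$ and for exponential and half-normal densities. It also holds for gamma, Weibull and beta densities whose shape parameters are at least one. It is preserved by truncation from above.

**Main Result.** Following Pernoud and Yang, call a market ***vertical*** if its support is totally ordered coordinatewise, and ***horizontal*** if no two of its types are ordered.

**Theorem 1.** *Suppose that values are independent across goods and that each marginal density has concave elasticity. Then first-best consumer surplus is attained, by an outcome with the following properties.*

1. *Every segment is vertical. The seller offers only the grand bundle, at a price that everyone in the segment accepts.*
2. *Profit equals $\operatorname{Rev}(F)$.*
3. *Given any optimal mechanism for $F$, almost every consumer gets at least his rent under that mechanism.*

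Mixing this segmentation with perfect discrimination gives every efficient division of surplus with $\Pi\ge\operatorname{Rev}(F)$. Theorem 1 therefore determines the Pareto frontier of consumer surplus and profit. As with one good, the outcome relies on the seller resolving indifference in favor of trade.

**The Segments.** A ***path*** is a map $\theta:[0,\infty)\to\mathbb R_+^K$ such that, for each good, $\theta_i(t)$ is nondecreasing and $e^{-t}\theta_i(t)$ is nonincreasing. Equivalently, $\theta$ is locally Lipschitz with $0\le\theta_i'\le\theta_i$. Its ***path market*** $G_\theta$ is the distribution of $\theta(T)$, where $T$ is exponential with mean one. This is a vertical market in which the demand for each good is weakly inelastic. We will see that it is optimal to sell everyone the grand bundle at the price $|\theta(0)|$.

Suppose that $F$ has a density on a bounded box $V=\prod_i[0,b_i]$. Call a function on $\prod_i(0,b_i]$ ***admissible*** if it is bounded and Lipschitz in $(\log v_1,\dots,\log v_K)$. Define the ***relaxed profit***
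$$R(F)=\sup_{u\ge0\text{ admissible}}\ \mathbb E\Big[\sum_i v_i\min\{\partial_iu,1\}-u\Big].$$
If $u$ is the rent of a mechanism, the objective is its revenue. The relaxation drops convexity, monotonicity and the upper bound on the slopes of $u$.

**Proposition 1.** *Let $F$ have a density on a bounded box, with any correlation across goods. The lowest profit among segmentations into path markets is attained and equals $R(F)$.*

Thus some efficient outcome comes within $R(F)-\operatorname{Rev}(F)$ of first-best consumer surplus.

**Horizontal versus Vertical Markets.** A ***line market*** is supported on a compact line segment in $\mathbb R_{++}^K$ along which $|v|$ is not constant. Extend the line toward lower $|v|$ until it first meets the boundary of the orthant, at a point $\beta$. Then $v=\beta+ta$, where $\sum_ia_i=1$ and $t>0$. Let
$$J=\{i:\beta_i=0\},\qquad a_J=\sum_{i\in J}a_i>0,\qquad M=\max_r\ r\Pr(t\ge r).$$
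The zero-dispersion bundle $x^0$ has $x_i^0=1$ for $i\notin J$ and $x_i^0=1-1/a_J$ for $i\in J$. Since $a\cdot x^0=0$, every type values it at $|\beta|$. It is a feasible lottery exactly when $a_J\ge1$.

**Proposition 2.** *In a line market, the lowest profit of an efficient outcome is $|\beta|+M$. If $a_J\ge1$, the whole surplus triangle is attained. If $a_J<1$, first-best consumer surplus is attained only if an efficient mechanism is already optimal without segmentation.*

With two goods, every horizontal line market therefore attains the triangle. An upward-sloping line that misses the origin attains first-best consumer surplus only if there is no inefficiency to remove. This is the contrast in our opening example.

### 3.1 Illustrative Examples

**Uniform Goods.** Take two independent goods that are uniform on $[0,1]$. The seller optimally charges $2/3$ for either good and $(4-\sqrt2)/3$ for both (Manelli and Vincent, 2006). Profit is $(12+2\sqrt2)/27\approx0.549$ and consumer surplus is about $0.255$. By Theorem 1, segmentation can raise consumer surplus to about $0.451$ and harm no one.

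Appendix A.4 constructs such a segmentation explicitly. Each segment starts at a uniformly drawn consumer among those who were excluded, and its price is his value for the bundle.

**Menus of Lotteries.** With two beta-distributed goods, the optimal menu can contain a continuum of lotteries (Daskalakis, Deckelbaum and Tzamos, 2013). Theorem 1 still applies. The seller earns the same profit from a single offer in each segment.

## 4 Proof Sketch of Theorem 1

The argument has three steps. Appendices A.1 and A.2 supply the proofs that we omit here.

- **Step 1.** Selling everything at the lowest type's value is optimal in every path market.
- **Step 2.** Some segmentation into path markets yields profit $R(F)$.
- **Step 3.** Under concave elasticity, $R(F)\le\operatorname{Rev}(F)$.

Throughout, we work with $U(v)=|v|-u(v)$, the part of the efficient surplus that the consumer does not keep.

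### 4.1 Optimal Mechanisms

**Lemma 1.** *For every path $\theta$ and every mechanism,*
$$\mathbb E\,p(\theta(T))+u(\theta(0))\le|\theta(0)|.$$
*Hence selling the grand bundle at $|\theta(0)|$ is optimal in $G_\theta$.*

*Proof.* By incentive compatibility, $u$ is Lipschitz, $U$ is nondecreasing, and $\frac{d}{dt}u(\theta(t))=x(\theta(t))\cdot\theta'(t)$ almost everywhere. Since $x_i\le1$ and $\theta_i'\le\theta_i$,
$$-\frac d{dt}\big[e^{-t}U(\theta)\big]=e^{-t}\big[U-(\mathbf 1-x)\cdot\theta'\big]\ge e^{-t}\big[U-(\mathbf 1-x)\cdot\theta\big]=e^{-t}p(\theta).$$
Integrating, and using that $U$ is bounded below, gives $\mathbb E\,p(\theta(T))\le U(\theta(0))$. Everyone accepts the price $|\theta(0)|$ because $\theta$ is nondecreasing. ∎

The left side of the inequality is Pernoud and Yang's saddle function, with $\theta(0)$ as the candidate worst-off type.

### 4.2 Optimal Segmentation

Let $F$ have a density on a bounded box $V$. For admissible $U$, put
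$$L_0(U)=\mathbb E\,U,\qquad L_i(U)=-\mathbb E\big[v_i(\partial_iU)^+\big],\qquad L=L_0+L_1+\dots+L_K .$$
Then $R(F)=\sup\{L(U):U\le|v|\}$.

We minimize the mean of $|\theta(0)|$ over mixtures of paths that reproduce $F$. The multiplier on this constraint assigns a payment to each type. Let $U(v)$ be the largest expected payment along a path from $v$. Dynamic programming bounds the multiplier by the integrand of $L(U)$, which gives Proposition 1.

It remains to compare $R(F)$ with $\operatorname{Rev}(F)$. Let $\mathcal C$ be the set of concave functions on $V$ whose slope in each coordinate lies in $[0,1]$. If $U\in\mathcal C$ and $U\le|v|$, then $u=|v|-U$ is the rent of a mechanism with revenue $L(U)$: take $x$ to be a subgradient of $u$.

We optimize $L$ one good at a time. Each step irons $U$ along one coordinate, as in Myerson (1981). The important fact is that ironing one coordinate preserves concavity in all coordinates jointly.

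**Lemma 2 (Ironing).** *Under the hypotheses of Theorem 1, suppose that each $b_i$ is finite and each $\eta_i$ is bounded. For every $\tau>0$ and every good $i$, there is a map $T_i:\mathcal C\to\mathcal C$ such that, for all $U\in\mathcal C$ and all admissible $Y$,*
$$\tau\big[L_i(Y)-L_i(T_iU)\big]\le\mathbb E\big[(T_iU-U)(Y-T_iU)\big].\tag{1}$$

Cycling through these maps with a small $\tau$ approaches the relaxed optimum without leaving $\mathcal C$. This gives Step 3.

**Lemma 3.** *Under the hypotheses of Lemma 2, $R(F)\le\operatorname{Rev}(F)$.*

### 4.3 Completion of the Proof of Theorem 1

Choose finite $b_i^n<b_i$ increasing to $b_i$. Let $F^n$ be $F$ conditioned on $V^n=\prod_i[0,b_i^n]$. Each $F^n$ satisfies the hypotheses of Lemma 3. By Proposition 1, there is a distribution $\pi^n$ over paths whose markets average to $F^n$, with
$$\mathbb E_{\pi^n}|\theta(0)|\le\operatorname{Rev}(F^n)\le\operatorname{Rev}(F)/F(V^n).$$
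The second inequality holds because payments can be taken nonnegative.

Give paths the topology of locally uniform convergence. The sets $\{\theta:|\theta(0)|\le C\}$ are compact by the Arzelà–Ascoli theorem. Hence $(\pi^n)$ is tight, and it has a limit point $\pi$. For bounded continuous $\varphi$, the map $\theta\mapsto\int\varphi\,dG_\theta$ is bounded and continuous. So $\pi$ is a segmentation of $F$.

By lower semicontinuity, $\mathbb E_\pi|\theta(0)|\le\operatorname{Rev}(F)$. By Lemma 1, this mean is the seller's profit, so it is also at least $\operatorname{Rev}(F)$. This proves parts 1 and 2.

Let $u$ be the rent of an optimal mechanism for $F$. Averaging Lemma 1 over $\pi$ gives $u(\theta(0))=0$ almost surely. Thus almost every segment starts at a worst-off type of that mechanism. Incentive compatibility then gives $u(\theta(t))\le|\theta(t)|-|\theta(0)|$, which is part 3. ∎

## 5 Discussions

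### 5.1 The Rest of the Triangle

The remaining vertex of the triangle has profit $\operatorname{Rev}(F)$ and no consumer surplus. Call a path ***capped*** if $\theta_i(t)=\min\{\theta_i(0)e^t,c_i\}$ for some $c\ge\theta(0)$. In its market, selling each good separately at $c_i$ earns $|\theta(0)|$ and leaves no rent. The vertex is therefore attained if the paths in Theorem 1 can be chosen to be capped.

**Proposition 3.** *With two independent goods that are uniform on $[0,1]$, the whole surplus triangle is attained.*

We do not know whether this vertex is attained in every market covered by Theorem 1.

### 5.2 Beyond Concave Elasticity

Independence and concave elasticity enter only in Step 3. The conclusions of Theorem 1 hold for any density on a bounded box with $R(F)=\operatorname{Rev}(F)$. We do not claim that concave elasticity is necessary, but independence alone is not enough.

**Proposition 4.** *Let $v_1$ be uniform on $\{1/200,1,2\}$. Independently, let $v_2$ equal $2$ with probability $4/9$ and $1$ otherwise. Then first-best consumer surplus is not attained.*

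As in the opening example, the obstacle is a profitable short sale.

## 6 Conclusion

Screening does not by itself prevent consumers from capturing all the gains from segmentation. For any number of independent goods with concave elasticity, the market splits into one-dimensional segments in which the seller willingly serves everyone at her unsegmented profit. A characterization for all correlated markets, and the last vertex of the triangle in general, remain open.

## Appendix A: Proofs

### A.1 Proof of Theorem 1

Section 4 reduces the theorem to Lemmas 2 and 3, proved here, and Proposition 1, proved in A.2.

#### A.1.1 Proof of Lemma 2

Fix a good and drop its index. The elasticity $\eta$ extends continuously to $[0,b]$. Concavity and $\eta(0)\ge0$ give $\eta(s)\ge-Cs$ for some $C$, so $f$ is bounded. Also $f$ extends continuously to $b$ with $f(b)>0$, and $(sf)'=(1+\eta)f$. We set $sf(s)=0$ at $s=0$.

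**The Ironing Map.** For a concave, nondecreasing, Lipschitz function $g$ on $[0,b]$, define
$$h=g+\tau(1+\eta),\qquad c(g)=\max_{0\le a<b}\frac{\int_a^bgf-\tau af(a)}{\int_a^bf},\qquad Tg(s)=\min\Big\{\max_{s'\le s}h(s'),\ c(g)\Big\}.$$
The ratio is continuous and tends to $-\infty$ as $a\to b$, so a maximizer $a$ exists. Write $c=c(g)$ and
$$Z(s)=\tau sf(s)-\int_s^b(g-c)f .$$
By the definition of $c$, we have $Z\ge0$ and $Z(a)=0$. Also $Z(b)=\tau bf(b)>0$ and $Z'=(h-c)f$.

It follows that $h(a)\ge c$, with equality if $a>0$, and that $h>c$ somewhere to the right of $a$. As $h$ is concave, it is increasing on $[0,a]$. Therefore
$$Tg=h\ \text{ on }[0,a),\qquad Tg=c\ \text{ on }[a,b].\tag{2}$$

Let $Q(s)=\int_0^s(Tg-g)f$. By (2), $Q=\tau sf$ on $[0,a]$ and $Q=\tau sf-Z$ on $[a,b]$. In particular, $Q(b)=0$. On $[a,b]$, the derivative $Q'=(c-g)f$ is first nonnegative and then nonpositive, so $Q\ge\min\{Q(a),Q(b)\}=0$. Thus
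$$0\le Q(s)\le\tau sf(s),\qquad Q(0)=Q(b)=0.\tag{3}$$

**Inequality (1).** Define $T_iU$ by applying $T$ to $U(\cdot,v_{-i})$ for each $v_{-i}$. Along each such line, integration by parts and (3) give, for admissible $Y$,
$$\int_0^b(Tg-g)\,Yf=-\int_0^bQ\,Y'\ge-\tau\int_0^bs\,(Y')^+f .$$
Equality holds for $Y=Tg$, which is nondecreasing and varies only where $Q=\tau sf$. Subtract the equality from the inequality and average over $v_{-i}$, using independence. This gives (1).

**Concavity of the Ironed Level.** Let $g,g_0,g_1$ be concave, nondecreasing and Lipschitz. We claim that
$$g\Big(\frac{s_0+s_1}2\Big)\ge\frac{g_0(s_0)+g_1(s_1)}2\ \text{ for all }s_0,s_1\quad\Longrightarrow\quad c(g)\ge\frac{c(g_0)+c(g_1)}2.\tag{4}$$

For $r\ge0$, put
$$H(s,r)=\frac{g(s)-c}\tau+1+\eta(s)\Big(1-\frac rs\Big),\qquad\text{so that}\qquad\frac\partial{\partial s}\big[Z(s)-\tau rf(s)\big]=\tau f(s)H(s,r).\tag{5}$$
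The function $H(\cdot,r)$ is concave on $\{s>0:r\le s\le b\}$. Indeed, $\eta$ is an infimum of affine functions $\alpha+\gamma s$ with $\alpha\ge\eta(0)\ge0$. Each product $(\alpha+\gamma s)(1-r/s)$ is concave, and $1-r/s\ge0$.

Let $z=Z/(\tau f)$ on $(a,b]$. By (3), $0\le z(s)\le s$. Also $z(a+)=0$, $z(b)=b$, and $z'(s)=H(s,z(s))$. We show that $z'(s)>0$ for each $s\in(a,b)$. Put $r=z(s)$.

- If $r=s$, then $s$ is an interior minimizer of $t\mapsto t-z(t)$. Hence $z'(s)=1$.
- If $r<s$, then $Z-\tau rf$ is nonpositive at $\max\{a,r\}$, zero at $s$, and positive at $b$. By (5), $H(\cdot,r)$ is nonnegative somewhere in $(\max\{a,r\},s)$ and positive somewhere in $(s,b)$. Concavity gives $H(s,r)>0$.

So $z$ has an increasing inverse $\sigma:[0,b]\to[a,b]$, continuously differentiable on $(0,b)$, with
$$\sigma(r)\ge r,\qquad\sigma(b)=b,\qquad H(\sigma(r),r)=1/\sigma'(r).$$

Construct $\sigma_0$ and $\sigma_1$ in this way from $g_0$ and $g_1$, and let $\bar\sigma$ be their average. Keep the symbols $c$, $Z$ and $H$ for $g$, and put
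$$d=\frac1\tau\Big(\frac{c(g_0)+c(g_1)}2-c\Big).$$
The hypothesis of (4) and the concavity of $\eta(s)(1-r/s)$ give
$$H(\bar\sigma(r),r)\ge\frac12\Big(\frac1{\sigma_0'(r)}+\frac1{\sigma_1'(r)}\Big)+d\ge\frac1{\bar\sigma'(r)}+d .$$
Let $\Delta(r)=Z(\bar\sigma(r))-\tau rf(\bar\sigma(r))$. By (5),
$$\Delta'=\tau f(\bar\sigma)\big[\bar\sigma'H(\bar\sigma,r)-1\big]\ge\tau f(\bar\sigma)\,\bar\sigma'd .$$
Since $Z\ge0$ and $f$ is bounded, $\Delta(0+)\ge0$. Since $\bar\sigma(b)=b$, we have $\Delta(b)=0$. So $\Delta$ is not strictly increasing, and $d\le0$. This proves (4).

**Invariance of $\mathcal C$.** Let $U\in\mathcal C$. The map $T$ preserves order and commutes with adding constants. Hence $T_iU$ inherits the slope bounds of $U$ in every coordinate other than $i$. Its slope in coordinate $i$ lies in $[0,1]$ by (2), since $h$ is increasing on $[0,a]$ and $\eta$ is nonincreasing.

The function $U(v)+\tau(1+\eta(v_i))$ is jointly concave. So is its running maximum in $v_i$. The level $c(U(\cdot,v_{-i}))$ is continuous in $v_{-i}$ and midpoint concave by (4), so it is concave. Thus $T_iU$ is the minimum of two concave functions. ∎

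#### A.1.2 Proof of Lemma 3

The telescoping estimate below is the standard one for cyclic proximal methods (see Bertsekas, 2011). Proving concavity by preserving it through split steps is a device used by Brascamp and Lieb (1976).

Fix an admissible $Y\le|v|$, and let $\|\cdot\|$ be the norm of $L^2(F)$. Define $T_0U=\min\{U+\tau,|v|\}$. This map preserves $\mathcal C$. It satisfies (1) with $i=0$, because $(U+\tau-T_0U)(Y-T_0U)\le0$ pointwise. For $i=0,\dots,K$, we can rewrite (1) as
$$2\tau\big[L_i(Y)-L_i(T_iU)\big]+\|T_iU-U\|^2\le\|Y-U\|^2-\|Y-T_iU\|^2 .$$

Start from $U=0$ and apply $T_0,\dots,T_K$ in order for $\lceil\tau^{-2}\rceil$ rounds. The right sides sum to at most $\|Y\|^2$. So the successive outputs $U_0,\dots,U_K$ of some round satisfy
$$2\tau\Big[L(Y)-\sum_{i=0}^KL_i(U_i)\Big]+\sum_{i=1}^K\|U_i-U_{i-1}\|^2\le\tau^2\|Y\|^2.\tag{6}$$

We have $U_0\le|v|$, and $L_i\le0$ for $i\ge1$. Hence (6) implies that, as $\tau\to0$, the mean of $U_0$ stays bounded and $\|U_i-U_{i-1}\|\to0$. Functions in $\mathcal C$ are uniformly Lipschitz, and $F$ has full support on $V$. Along a subsequence, therefore, all the $U_i$ converge uniformly to one function $U^*\in\mathcal C$ with $U^*\le|v|$.

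On $\mathcal C$, integration by parts gives, for $i\ge1$,
$$L_i(U)=\mathbb E\big[(1+\eta_i(v_i))U\big]-b_if_i(b_i)\,\mathbb E\,U(b_i,v_{-i}).$$
This is continuous under uniform convergence, as is $L_0$. Dividing (6) by $2\tau$ and taking limits gives $L(Y)\le L(U^*)\le\operatorname{Rev}(F)$. ∎

### A.2 Proof of Proposition 1

Let $\Theta$ be the set of paths in $V$. It is compact under locally uniform convergence, and $\theta\mapsto G_\theta$ is weakly continuous. By Lemma 1, a segmentation $\pi$ into path markets yields profit $\mathbb E_\pi|\theta(0)|$. Such segmentations form a compact set, which is nonempty because paths may be constant. So the lowest profit $\Pi^*$ is attained.

**Lower Bound.** Fix such a $\pi$ and an admissible $U\le|v|$. Since $F$ has a density, for $\pi$-almost every $\theta$ and almost every $t$, the point $\theta(t)$ is interior and $U$ is differentiable there. At such points, $\frac d{dt}U(\theta)\le\sum_i\theta_i(\partial_iU)^+$. Hence
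$$|\theta(0)|\ge U(\theta(0))\ge\int_0^\infty e^{-t}\Big[U(\theta)-\sum_i\theta_i\,(\partial_iU(\theta))^+\Big]dt .$$
Averaging over $\pi$ gives $\Pi^*\ge R(F)$.

**Upper Bound.** Let $\pi$ range over all distributions on $\Theta$, and $\varphi$ over Lipschitz functions on $V$ with the uniform topology. Then
$$\Pi^*=\min_\pi\sup_\varphi\Big\{\int\varphi\,dF+\mathbb E_\pi\Big[|\theta(0)|-\int\varphi\,dG_\theta\Big]\Big\}.$$
The expression is affine and continuous in each argument. Both domains are convex and the first is compact. Under these conditions, Sion's (1958) theorem allows us to exchange the minimum and the supremum. Normalizing $\varphi$ by a constant, we obtain
$$\Pi^*=\sup\Big\{\int\varphi\,dF:\ \int\varphi\,dG_\theta\le|\theta(0)|\ \text{ for all }\theta\in\Theta\Big\}.$$

Fix a feasible $\varphi$. For $v\in\prod_i(0,b_i]$, let $U(v)$ be the supremum of $\int\varphi\,dG_\theta$ over paths in $\Theta$ that start at $v$. Then $U$ is bounded and $U\le|v|$. These paths are exactly
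$$\theta_i(t)=\min\{v_ie^{A_i(t)},b_i\},\qquad A_i(0)=0,\quad A_i\text{ nondecreasing and 1-Lipschitz}.$$
For fixed $A$, the integral is Lipschitz in $\log v$, with a constant independent of $A$. So $U$ is admissible.

Let $v$ be an interior point at which $U$ is differentiable. Form $v^t$ by multiplying by $e^t$ each coordinate with $\partial_iU(v)>0$. A path may follow $v^t$ for a short time $\delta$ and then continue as any path from $v^\delta$. Thus
$$U(v)\ge\int_0^\delta e^{-t}\varphi(v^t)\,dt+e^{-\delta}U(v^\delta).$$
Comparing first-order terms as $\delta\to0$ gives $\varphi(v)\le U(v)-\sum_iv_i(\partial_iU(v))^+$. This holds almost everywhere, so $\int\varphi\,dF\le L(U)\le R(F)$. ∎

### A.3 Proof of Proposition 2

A ***short-sale mechanism*** is defined like a mechanism, except that its allocations lie in $[-N,1]^K$ for some $N\ge0$.

**Lemma 4.** *Suppose that all values are positive almost surely. Then profit in any efficient outcome is at least the revenue in $F$ of any short-sale mechanism.*

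*Proof.* In almost every segment, the chosen mechanism gives the grand bundle to almost every type. On those types, average its allocations and payments with those of the short-sale mechanism, putting weight $1/(N+1)$ on the latter. The result is incentive compatible and individually rational, with allocations in $[0,1]^K$. It cannot earn more than the chosen mechanism, so neither can the short-sale mechanism. Now average over segments. ∎

Offer $x^0$ at price $|\beta|$ and the grand bundle at price $|\beta|+r$, where $r$ attains $M$. This menu earns $|\beta|+M$. By Lemma 4, every efficient outcome yields at least this profit.

**A Revenue Bound.** Put $\delta=1-a_J$. If $\delta>0$, let $\kappa=\min\{\beta_i/a_i:i\notin J,\ a_i>0\}>0$. Otherwise let $\kappa=0$. For $x\in[0,1]^K$,
$$\beta\cdot(\mathbf 1-x)\ge\kappa\,(\delta-a\cdot x)^+.\tag{7}$$
Indeed, when $\delta>0$ we have $1-a\cdot x=a\cdot(\mathbf 1-x)\le a_J+\beta\cdot(\mathbf 1-x)/\kappa$.

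Let $\underline t$ and $\bar t$ be the extremes of the support of $t$. Fix a mechanism. For $t\in[0,\bar t]$, let $y(t)$ be $a\cdot x(\beta+ta)$ truncated to $[0,1]$. Along the line, the rent is nonnegative and convex with slope $a\cdot x$. So $y$ is nondecreasing and the rent is at least $\int_0^ty$.

Use $v\cdot x\le|v|$ when $a\cdot x\ge1$, and use (7) otherwise. With $r_z=\inf\{t:y(t)>z\}$, taken to be $\bar t$ if the set is empty, we obtain
$$p-|\beta|\le ty-\int_0^ty-\kappa(\delta-y)^+=\int_0^1\big[r_z\mathbf 1\{y>z\}-\kappa\mathbf 1\{y\le z<\delta\}\big]dz.\tag{8}$$
For each $z$, the integrand has mean at most $M$. Hence $\operatorname{Rev}(F)\le|\beta|+M$. The same bound holds in every segment, with that segment's own $M$.

**Attainable Outcomes.** Apply the one-good theorem to $t$. It gives an efficient segmentation with average price $M$. In a segment with price $r$, selling the grand bundle at $|\beta|+r$ meets the revenue bound. So the lowest efficient profit is $|\beta|+M$.

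Suppose that $a_J\ge1$. In any segment and for any optimal one-good price $r$, the menu consisting of $x^0$ at $|\beta|$ and the grand bundle at $|\beta|+r$ is feasible and optimal. Every one-good outcome therefore carries over, with profit raised by $|\beta|$. This gives the whole triangle.

Suppose that $a_J<1$. If $M=\underline t$, selling the grand bundle to everyone is optimal in $F$. If $M>\underline t$, then for $z<\delta$ the integrand in (8) has mean at most
$$\max_{0\le r\le\bar t}\big\{r\Pr(t\ge r)-\kappa\Pr(t<r)\big\}<M .$$
The maximum exists by upper semicontinuity. The inequality is strict because prices $r\le\underline t$ earn less than $M$, while higher prices have $\Pr(t<r)>0$. Thus $\operatorname{Rev}(F)<|\beta|+M$, and first-best consumer surplus is not attained. ∎

### A.4 Proof of Proposition 3

Let $P=(4-\sqrt2)/3$. The excluded set $\{v_1,v_2<2/3,\ |v|<P\}$ has area $1/3$. The mean of $|v|$ on it is $(12+2\sqrt2)/27=\operatorname{Rev}(F)$. We construct a segmentation into capped paths whose starting points are uniform on this set. By Lemma 1 and Section 5.1, it yields both vertices with profit $\operatorname{Rev}(F)$. Mixing these outcomes with perfect discrimination then gives the triangle.

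By symmetry, it suffices to cover $\{v_2<v_1\}$. In the coordinates $s=v_1$ and $r=v_2/v_1$, the density to be matched is $s$ on $(0,1)^2$. Define
$$r_0=1-\tfrac1{\sqrt2},\qquad\xi(r)=\min\Big\{\frac23,\frac P{1+r}\Big\},\qquad D=4-9\xi^2,$$
$$\Lambda(r)=\tfrac12(r-r_0)^+(1-r),\qquad\ell=\Lambda'.$$
The excluded set is $\{s<\xi(r)\}$. Both $\ell$ and $D$ vanish for $r<r_0$, and $\int_0^1D=1$. We need three inequalities.

- **(a)** The sum $\ell+D$ is nondecreasing and at most $2$. It jumps up at $r_0$, then has derivative $18P^2/(1+r)^3-1>0$, and ends at $7\sqrt2/4-1/2<2$.
- **(b)** We have $4\ell+D\ge0$. On $(r_0,1]$ this function is concave and positive at both ends.
- **(c)** We have $4\Lambda\le rD$. For $r>r_0$ this reads $(1-r)(1+r)^2\le2r(2+r+r_0)$. The left side is at most $32/27$ and the right side exceeds $3/2$.

**The Flows.** Write $\lambda=3(1-s)$, and set
$$m(s,r)=\begin{cases}s,&\xi(r)<s<2/3,\\[2pt]4s-2+\lambda\ell-(1-\lambda)(\ell+D),&s\ge2/3.\end{cases}$$
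Let $A=s^2$ for $s\le\xi$, and $A=\int_s^1m(s',r)\,ds'$ for $s>\xi$. The two formulas agree at $s=\xi$, because $\int_{2/3}^1m=4/9-D/6$.

We claim that $m\ge A/s\ge0$ for $s>\xi$. On $[2/3,1]$, the function $m$ is affine with end values $m_0=2/3+\ell$ and $m_1=2-\ell-D$. By (a) and (b), $3m_0\ge m_1\ge0$. Hence
$$0\le A=\tfrac12(1-s)(m+m_1)\le\tfrac23m\le sm .$$
For $s<2/3$, the claim follows from $0\le A\le\xi^2$.

For $2/3<s<1$, define
$$B=\int_0^r\big(m(s,r')-s\big)dr'=\lambda\Lambda+(1-\lambda)\int_0^r(1-\ell-D),\qquad n=s-\frac As-\frac Br .$$
By (a), the last integral is concave in $r$. It vanishes at $0$ and $1$ and has slope one at $0$. So $B>0$ for $0<r<1$, and $B(s,1)=0$.

Direct integration gives
$$A=2s(1-s)-\tfrac16\lambda D-\tfrac16\lambda(1-\lambda)(2\ell+D),\qquad B\le r(3s-2)+(2\lambda-1)\Lambda .$$
By (b) and $D\ge0$, we have $2\ell+D\ge0$. Together with (c), this gives
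$$n\ge D\Big[\frac\lambda{6-2\lambda}-\frac{(2\lambda-1)^+}4\Big]\ge0 .$$
Moreover, $n=0$ for $r<r_0$.

**The Paths.** Draw a starting point with density $3s$ on $\{s<\xi(r)\}$. In the first phase, both values grow at rate one until $s$ reaches a random level with survival function $sA/\xi^3$ on $[\xi,1]$. This is a survival function because $m\ge A/s$. If the level is below $2/3$, the path stops there. Otherwise a second phase begins, in which only $v_2$ grows, and the path stops at hazard rate $n/B$ per unit of $r$. Every such path is capped.

We compute the density of $\theta(T)$. A path starting at $s_0$ that keeps growing reaches $s$ before time $T$ with probability $s_0/s$. Integrating over starting points, the flow through $(s,r)$ in the first phase before time $T$ is $A$. So $\theta(T)$ lies in the first phase with density $A/s$. For $s>\xi$, that phase ends before $T$ with density $m-A/s$. For $s<2/3$, these contributions total $s$.

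For $s>2/3$, the corresponding flow $\tilde B$ in the second phase solves
$$\partial_r\tilde B=m-\frac As-\frac{\tilde B}r-\frac nB\,\tilde B,\qquad\tilde B(s,0)=0 .$$
The function $B$ solves the same linear equation. Near $r=0$, any two solutions differ by a multiple of $1/r$, so $\tilde B=B$. Since $B(s,1)=0$, almost every path stops before $r=1$.

Thus $\theta(T)$ lies in the second phase with density $B/r$, and at a stopping point with density $n$. The total density is $A/s+B/r+n=s$, as required. ∎

### A.5 Proof of Proposition 4

Let $\varepsilon=1/200$. Offering good 2 at price $2$ and the grand bundle at price $3$ earns $47/27$.

Suppose that first-best consumer surplus is attained. Take an optimal mechanism for $F$. Its lowest type $(\varepsilon,1)$ has zero rent. Let $y$ be that type's probability of receiving good 2.

Add the short sale $(-2,1)$ at price $1-2\varepsilon$ to the menu. Types with $v_1\ge1$ reject it. Types with $v_1=\varepsilon$ get utility $v_2-1$ from it, which is at least their rent, so we may assign it to them. By Lemma 4, this change cannot raise revenue. These types must therefore already pay at least $1-2\varepsilon$ on average.

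Type $(\varepsilon,1)$ pays at most $\varepsilon+y$. Type $(\varepsilon,2)$ has rent at least $y$, so he pays at most $\varepsilon+2-y$. Hence $1-2\varepsilon\le\varepsilon+(8+y)/9$, that is, $1-y\le27\varepsilon$.

Every type can imitate the lowest one, so $u(v)\ge y(v_2-1)$. For each fixed $v_2$, the allocation $x_1$ and the rent $u-y(v_2-1)$ thus define a mechanism for good 1 alone. It earns at most the monopoly profit $2/3$. Therefore
$$\operatorname{Rev}(F)\le\frac23+\mathbb E\big[v_2-y(v_2-1)\big]=\frac53+\frac49(1-y)\le\frac53+12\varepsilon<\frac{47}{27},$$
a contradiction. ∎
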